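\documentclass[aps,prd,amsmath,amssymb,12pt]{revtex4}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber\\}
\def\eq#1{(\ref{#1})}
\def\la{\langle}
\def\ra{\rangle}
\def\v#1{{\bm{#1}}}
\def\dv#1{\dot{\v{#1}}}
\def\ddv#1{\ddot{\v{#1}}}
\def\tr{{\mathrm{tr}}\,}
\def\re{{\mathrm{Re}}\,}
\def\im{{\mathrm{Im}}\,}
\def\cL{{\cal L}}
\def\cS{{\cal S}}
\def\cU{{\cal U}}
\def\cG{{\cal G}}
\def\cR{{\cal R}}
\def\cT{{\cal T}}

\begin{document}
\title{Dissipation and decoherence by an ideal gas to all orders in the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The influence functional of a slowly accelerating test particle in an ideal quantum gas is shown to reduce to a local Lagrangian, without expanding in the interaction, the velocity or the separation of the two trajectories. The Lagrangian is given by a determinant of the scattering matrix. For a slow particle and a central potential in a Fermi gas at vanishing temperature, the ratio of longitudinal to transverse decoherence lies between $2/3$ and $2$. For a Fermi gas at any positive temperature and density the resulting master equation is never of the Lindblad form, although its leading orders in the coupling and in the density are. The exact evolution of a heavy particle remains non-Markovian at arbitrarily late times.
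\end{abstract}
\maketitle

\section{Introduction}
A gas slows down a particle that moves through it, and it suppresses the interference between different positions of that particle. Both effects are contained in the influence functional \cite{feynman}, which is nonlocal in time and nonpolynomial in the trajectory. Two questions arise when it is replaced by a local Lagrangian. Does such a Lagrangian exist when the interaction is not weak? Does the master equation it generates keep the density matrix positive? These questions are usually settled within an expansion, and it is not clear which of the answers survive its summation.

The collisional approach expands in the density. For a heavy particle it gives the decoherence rate at any separation in terms of the cross section \cite{joos,gallis,sipe}. Recoil can be included \cite{qlbe}, and so can quantum statistics in the Born approximation \cite{vacchini}. These master equations have the Lindblad form \cite{lindblad} and describe independent momentum kicks \cite{levy}.

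The closed time path (CTP) approach usually expands in the coupling \cite{guinea,hedegard}. Polonyi \cite{polonyi} obtained in this way the effective Lagrangian to second order in the potential, the trajectory and the time derivative. He gave a condition for the Lindblad form of its master equation in a Fermi gas at finite temperature, and reported that at zero temperature the decoherence is six times stronger along the velocity than across it.

Several results are known beyond these expansions. The friction has been expressed through the phase shifts \cite{agliano,bonig}. The overlap of two displaced Fermi seas and the effective action at low temperature have been studied at strong coupling \cite{yamada,prokofev,rosch}. Functional determinants give the spectra of static impurities \cite{schmidt} and of a uniformly moving one in one dimension \cite{wang}. Determinants of the scattering matrix are familiar from the counting statistics of charge \cite{levitov,klich}, for which rigorous treatments exist \cite{avron,jopp}. They have been extended to the momentum transfer in conductors \cite{kindermann} and to time dependent scatterers \cite{snyman}, and the form of our Lagrangian is the one suggested by these works. Most recently it has been argued for a general thermal medium that a heavy particle obeys a Markovian equation with a velocity dependent, non-Gaussian kernel \cite{rajagopal,scheihing}. The moving Fermi impurity is named in Ref.~\cite{scheihing} as a possible application.

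The aim of this work is to answer both questions without either expansion. We obtain three results, which to our knowledge are new.

(1) For any pair of slowly accelerating trajectories the time derivative of the influence action approaches the Lagrangian \eq{lagr}, uniformly in time. The strength of the potential and the velocity need not be small. The separation is arbitrary when the fugacity is below one. For degenerate fermions the statement holds up to a separation that depends on the potential alone, and a weaker statement is proved beyond it.

(2) For a slow particle at zero temperature the anisotropy of the decoherence lies between $2/3$ and $2$ for every central potential. Both bounds are optimal, and the one-loop value is $2$.

(3) For fermions at any positive temperature the master equation of this Lagrangian violates positivity at all times, apart from at most one arithmetic progression. This holds however weak the potential and however dilute the gas. It entails a backflow of information in the exact dynamics at arbitrarily late times. Such a backflow had been found before in the transient dephasing of an impurity in a trapped Fermi gas \cite{sindona}.

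Section \ref{infls} defines the model and its influence functional. The effective Lagrangian is derived in Secs.~\ref{memory}--\ref{degen} and evaluated at finite and at vanishing temperature in Secs.~\ref{finitet} and \ref{zerot}. Positivity is the subject of Sec.~\ref{posits}, and Sec.~\ref{concls} collects the conclusions and the limitations.

\section{Influence functional}\label{infls}

\subsection{The model}
We set $\hbar$ and the mass of the gas particles to one and omit the spin, whose degeneracy simply multiplies the influence action. The gas fills three-dimensional space, with $h_0=\v{p}^2/2$ and
\be
n(\v{p})=\frac1{z^{-1}e^{\beta\v{p}^2/2}-\xi},\qquad\beta=1/T.
\ee
Here $\xi=+1$ and $z<1$ for bosons. For fermions $\xi=-1$, the fugacity $z$ is arbitrary, and $n=\Theta(k_F-|\v{p}|)$ is also allowed. A test particle at $\v{x}$ acts on the gas through $U(\v{y}-\v{x})$.

Throughout the paper $U$ is real, smooth, not identically zero, and vanishes for $|\v{y}|>R$. We assume that $h=h_0+U$ has neither a bound state nor a zero energy resonance. This includes repulsive potentials of any strength. The letters $C$ and $c$ denote positive constants that may depend on the fixed parameters.

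Two standard results on such potentials will be used. First, if $\chi$ is the indicator function of a ball, then \cite{jensen}
\be\label{decay}
\|\chi e^{-ith}\chi\|,\ \|\chi e^{-ith_0}\chi\|\le w(t)=C(1+t)^{-3/2},\qquad t\ge0.
\ee
Second, the wave operator $\Omega=\lim_{s\to\infty}e^{-ish}e^{ish_0}$ exists as a strong limit and is unitary \cite{reed}. At energy $E=k^2/2$ the scattering matrix acts on functions of the direction of the momentum. Its kernel between the unit vectors $\v{a}$ and $\v{b}$ is given by
\be\label{smatrix}
S=1+\frac{ik}{2\pi}f,\qquad
f(k;\v{a},\v{b})=-\frac1{2\pi}\int d^3y\,e^{-ik\v{a}\v{y}}\,\cT(k)\,e^{ik\v{b}\v{y}},
\ee
with $\cT=U-U(h-E-i0)^{-1}U$. At fixed momentum transfer $\v{q}$ and $k\to\infty$ the amplitude tends to $-U_{\v{q}}/2\pi$, where $U_{\v{q}}$ is the Fourier transform of $U$. Writing the resolvent as a time integral and using \eq{decay}, we see that $\cT(k)$ is analytic and uniformly bounded in the upper half of the $k$ plane, up to the real axis.

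\subsection{Determinant representation}
Consider two trajectories $\v{x}^\pm=\v{x}\pm\v{x}^d/2$ for $t\ge0$. Let $U_\pm=U(\v{y}-\v{x}^\pm(t))$, and let $\cU_\pm(t,s)$ be the one-particle propagators of $h_0+U_\pm$. The influence action $\cS$ up to time $t$ is given by the trace formula for ideal gases \cite{klich},
\be\label{det}
e^{i\cS}=(\det A)^{-\xi},\qquad A=1-\xi\sqrt n\,(V-1)\sqrt n,\qquad V=\cU_-^\dagger\cU_+,
\ee
where $\cU_\pm=\cU_\pm(t,0)$. We have $\dot V=i\,\cU_-^\dagger(U_--U_+)\,\cU_+$. The operator $\chi\,\cU_\pm\sqrt n$ is Hilbert--Schmidt by Duhamel's formula, so $A-1$ is of trace class. To take the thermodynamic limit, start with the one-body density matrix $\sqrt n\chi_\Lambda\sqrt n$, where $\chi_\Lambda$ is the indicator of a large ball. This replaces $A-1$ by $\chi_\Lambda(A-1)\chi_\Lambda$, which converges to $A-1$ in trace norm.

As long as $A$ is invertible, differentiation of \eq{det} gives
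\be\label{rate}
\dot\cS=\tr A^{-1}Y,\qquad Y=\sqrt n\,\cU_-^\dagger(U_--U_+)\,\cU_+\sqrt n.
\ee
We shall consider trajectories with
\be\label{slow}
|\dv{x}|\le v_1,\qquad|\v{x}^d|\le r_1,\qquad|\dv{x}^d|\le\alpha,\qquad|\ddv{x}^\pm|\le\alpha,
\ee
where $v_1$ and $r_1$ are fixed and $\alpha$ is small. From now on $\chi$ refers to the ball of radius $R+\max(1,r_1)$.

\section{Test particle in a gas}\label{partins}

\subsection{Memory of the gas}\label{memory}
An accelerating particle may meet the same gas particle repeatedly. We first show that this effect is integrable in time, uniformly in the trajectory. The argument is a simple instance of the Volterra method for moving potentials \cite{beceanu}.

Take a single trajectory $\v{x}(t)$ with $|\ddv{x}|\le\alpha$ and define the unitary operator
\be
[B(t)\varphi](\v{y})=e^{i\dv{x}(t)(\v{y}-\v{x}(t))+\frac i2\int_0^t\dv{x}^2}\varphi(\v{y}-\v{x}(t)).
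\ee
Put $\cG(t,s)=\chi B^\dagger(t)\,\cU(t,s)B(s)\chi$, and let $\cG^0$ be the same kernel for $U=0$. Let $\cR(\tau)=\chi e^{-i\tau h}\chi$ and $\cR^0(\tau)=\chi e^{-i\tau h_0}\chi$, with $\tau=t-s$. If $\bar{\v{v}}$ is the mean velocity over $[s,t]$, the explicit free propagator gives
\be
\cG^0(t,s)=e^{-\frac i2\int_s^t|\dv{x}-\bar{\v{v}}|^2}\,e^{i(\bar{\v{v}}-\dv{x}(t))\v{y}}\,\cR^0(\tau)\,e^{-i(\bar{\v{v}}-\dv{x}(s))\v{y}}.
\ee
Since $|\dv{x}-\bar{\v{v}}|\le\alpha\tau$ on this interval,
\be
\|\cG^0-\cR^0\|\le d_\alpha(\tau)=Cw(\tau)\min(1,\alpha\tau+\alpha^2\tau^3),
\ee
and $\int_0^\infty d_\alpha\to0$ as $\alpha\to0$.

Let products of kernels include an integration over the intermediate time. Duhamel's formula then reads $\cG=\cG^0-i\cG^0U\cG$ and $\cR=\cR^0-i\cR U\cR^0$. The second equation says that $(1-i\cR U)(1+i\cR^0U)=1$. Hence the first can be rewritten as
\be
\cG=(1-i\cR U)\left[\cG^0-i(\cG^0-\cR^0)U\cG\right].
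\ee
In norm, the inhomogeneous term is bounded by $w_1=w+\|U\|\,w*w$ and the kernel acting on $\cG$ by $m=\|U\|(d_\alpha+\|U\|\,w*d_\alpha)$, where $*$ is the convolution on the half line. Choose $\alpha=\alpha_0$ such that $\int m\le1/2$. Iteration gives the integrable bound $g=\sum_{j\ge0}m^{*j}*w_1$. Thus every trajectory with $|\ddv{x}|\le\alpha_0$ satisfies
\be\label{g}
\|\chi_t\,\cU(t,s)\chi_s\|\le g(t-s),\qquad\int_0^\infty g<\infty,
\ee
where $\chi_t=\chi(\v{y}-\v{x}(t))$.

Next we show that
\be\label{accr}
\re A=\tfrac12(A+A^\dagger)\ge c>0
\ee
at all times in each of the following two cases.

(a) $z<1$, either statistics, any $r_1$. Here $n\le z(1+\xi n)$ and $V$ is unitary. Therefore $\re A\ge(1+\xi n)-n\ge(1-z)/2$.

(b) Fermions at any temperature and density, $r_1\le r_0$, with $r_0$ defined below. The map $\varphi\mapsto\chi_s\,\cU(s,0)\varphi$, multiplied by its adjoint, has the kernel $\chi_s\,\cU(s,s')\chi_{s'}$. Hence \eq{g} implies $\int ds\|\chi_s\,\cU(s,0)\varphi\|^2\le2\|\varphi\|^2\int g$. The function $U_--U_+$ is bounded by $r_1\|\nabla U\|_\infty$ and is supported in the balls around both trajectories. Integrating $\dot V$ we get
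\be
\|V-1\|\le2r_1\|\nabla U\|_\infty\int g.
\ee
For $r_1\le1$ the function $g$ depends on $U$ alone, and so does $r_0=\min[1,(4\|\nabla U\|_\infty\int g)^{-1}]$. For $r_1\le r_0$ we have $\|V-1\|\le1/2$, hence $\re A\ge1/2$.

\subsection{Local limit}\label{local}
Take a sequence of pairs of trajectories obeying \eq{slow} with $\alpha_j\to0$, and times $t_j\to\infty$, such that $\v{x}_j^d(t_j)\to\v{r}$ and $\dv{x}_j(t_j)\to\v{v}$. We determine the limit of \eq{rate}.

For each $j$ go to the inertial frame in which $\v{x}_j(t_j)=\dv{x}_j(t_j)=0$. The occupation number becomes $n_j=n(\v{p}+\dv{x}_j(t_j))$, where the velocity is that of the original frame. Moreover $\v{x}_j^\pm(t_j-s)\to\pm\v{r}/2$ uniformly for bounded $s$. Conjugation with $e^{-it_jh_0}$ leaves $n_j$ unchanged and replaces $\cU_\pm$ in $A$ and $Y$ by
\be
\Omega_j^\pm=\cU_\pm(t_j,0)e^{it_jh_0}.
\ee
Denote by $h_\pm$, $\Omega^\pm$ and $S_\pm$ the Hamiltonian, the wave operator and the scattering matrix of the static potential centered at $\pm\v{r}/2$.

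For integrable $\varphi$ the bound $\|e^{ish_0}\varphi\|_\infty\le(2\pi s)^{-3/2}\|\varphi\|_{L^1}$ and Duhamel's formula give
\be
\|[\Omega_j^\pm-\cU_\pm(t_j,t_j-s)e^{ish_0}]\varphi\|\le Cs^{-1/2}\|\varphi\|_{L^1},
\ee
whatever the trajectory. At fixed $s$ we have $\cU_\pm(t_j,t_j-s)\to e^{-ish_\pm}$ in norm. Hence $\Omega_j^\pm\to\Omega^\pm$ strongly. The limits are unitary, so the adjoints converge strongly as well. It follows that $A_j$ and its adjoint converge strongly, with
\be
A_j\to A=1-\xi\sqrt n\,(\Omega^{-\dagger}\Omega^+-1)\sqrt n.
\ee
Here and below $n$ stands for $n(\v{p}+\v{v})$. By \eq{accr} also $A_j^{-1}\to A^{-1}$ strongly.

The operator $Y_j$ converges in trace norm. To see this, write for either trajectory
\be
\chi_{t_j}\Omega_j\sqrt{n_j}=\chi_{t_j}\sqrt{n_j}-i\int_0^{t_j}ds\,\left[\chi_{t_j}\cU(t_j,t_j-s)\chi_{t_j-s}\right]\left[U_{t_j-s}\,e^{ish_0}\sqrt{n_j}\right],
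\ee
where $U_t$ is the potential at time $t$. The first bracket converges strongly and is bounded by $g(s)$. The second converges in the Hilbert--Schmidt norm, and its norm $(2\pi)^{-3/2}\|U\|_{L^2}\|\sqrt n\|_{L^2}$ is independent of $s$ and $j$. By dominated convergence the left hand side converges in the Hilbert--Schmidt norm. The operator $Y_j$ contains two such factors, so
\be\label{limit}
\dot\cS_j(t_j)\to\tr A^{-1}Y,\qquad Y=\sqrt n\,\Omega^{-\dagger}(U_--U_+)\Omega^+\sqrt n.
\ee

\subsection{Effective Lagrangian}\label{efflagr}
The trace \eq{limit} depends only on the scattering matrix. The intertwining relation $h_\pm\Omega^\pm=\Omega^\pm h_0$ gives
\be
A(s)\equiv e^{ish_0}Ae^{-ish_0}=1-\xi\sqrt n\,(\Omega^{-\dagger}e^{ish_-}e^{-ish_+}\Omega^+-1)\sqrt n.
\ee
Therefore $A'(0)=-i\xi Y$. Furthermore $A(s)$ tends strongly to $1$ for $s\to-\infty$ and to $A_\infty=1-\xi\sqrt n(S_-^\dagger S_+-1)\sqrt n$ for $s\to\infty$.

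By \eq{accr} the logarithm $\ln A=\int_0^\infty d\lambda[(1+\lambda)^{-1}-(A+\lambda)^{-1}]$ is well defined and respects these limits. Integrating the derivative of $\ln A(s)$ we find
\be\label{log}
\ln A_\infty=\int_{-\infty}^\infty ds\,e^{ish_0}Qe^{-ish_0},\qquad Q=-i\xi\int_0^\infty d\lambda\,(A+\lambda)^{-1}Y(A+\lambda)^{-1}.
\ee
The operator $Q$ is of trace class, with $\tr Q=-i\xi\,\tr A^{-1}Y$.

Write $Q=\sum_mc_m|\varphi_m\ra\la\psi_m|$ with unit vectors and $\sum_m|c_m|<\infty$. Let $\varphi_m(E)$ and $\psi_m(E)$ be their components on the energy shell. By Plancherel's theorem the integral in \eq{log} acts on the shell $E$ as $2\pi\sum_mc_m|\varphi_m(E)\ra\la\psi_m(E)|$. The trace of this operator integrates over $E$ to $2\pi\,\tr Q$. Finally $S_\pm=e^{\mp i\v{k}\v{r}/2}Se^{\pm i\v{k}\v{r}/2}$, where $\v{k}$ is the momentum on the shell. Hence the limit \eq{limit} equals
\bea\label{lagr}
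\cL(\v{r},\v{v})&=&i\xi\int_0^\infty\frac{dE}{2\pi}\,\tr\ln\left[1-\xi\sqrt n\,(W_{\v{r}}-1)\sqrt n\right],\nn
W_{\v{r}}&=&e^{i\v{k}\v{r}/2}S^\dagger e^{-i\v{k}\v{r}}Se^{i\v{k}\v{r}/2},\qquad n=n(\v{k}+\v{v}).
\eea
The trace is over the directions of $\v{k}$, and the logarithm is the principal one.

The trace norm of $W_{\v{r}}-1$ is at most $Ck$, as shown in Sec.~\ref{growth}, so $\cL$ is continuous in cases (a) and (b). Every sequence of points $(\v{x}^d_j(t_j),\dv{x}_j(t_j))$ has a convergent subsequence. No sequence can therefore violate the following statement.

\medskip\noindent
{\bf Result 1.} {\it Assume case (a) or (b). For every $\eta>0$ there are $\alpha>0$ and $t_0$ such that all pairs of trajectories obeying \eq{slow} satisfy
\be
|\dot\cS(t)-\cL(\v{x}^d(t),\dv{x}(t))|\le\eta\qquad\mbox{for all }t\ge t_0.
\ee}
\medskip

The effective Lagrangian of a particle of mass $M$ in an external potential is thus
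\be
L_{eff}=M\dv{x}\dv{x}^d-V_{ext}(\v{x}^+)+V_{ext}(\v{x}^-)+\cL(\v{x}^d,\dv{x}).
\ee
The particle need not be confined, and the motion may last arbitrarily long.

\subsection{Degenerate fermions at large separation}\label{degen}
For $z\ge1$ and large separation the determinant may vanish, and the argument above no longer applies. The modulus of the influence functional can still be controlled. Let $T>0$ and take $\v{x}(t)=\v{X}(\epsilon t)/\epsilon$ and $\v{x}^d(t)=\v{r}(\epsilon t)$ for $0\le t\le1/\epsilon$, with arbitrary twice continuously differentiable $\v{X}$ and $\v{r}$. Define
\be
u_\epsilon(z)=\epsilon\ln|\det A(1/\epsilon)|,\qquad u(z)=\int_0^1d\tau\int_0^\infty\frac{dE}{2\pi}\ln|\det A_\infty(E,\tau)|,
\ee
where $A_\infty(E,\tau)$ is the bracket in \eq{lagr} at $\v{r}(\tau)$ and $\v{v}=\v{X}'(\tau)$. For positive $z$ these are $-\epsilon\,\im\cS$ and $-\int d\tau\,\im\cL$. We allow complex $z$ near $[0,\infty)$ by replacing the two factors $\sqrt n$ with $ze^{-\beta\v{p}^2/4}/(1+ze^{-\beta\v{p}^2/2})$ and $e^{-\beta\v{p}^2/4}$. This makes the determinants analytic in $z$ and does not change them for $z>0$.

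For $\lambda>0$ the function $\ell_\lambda(x)=(1+\lambda)\ln[(x+\lambda)/(1+\lambda)]$ is at least $\ln x$, and it decreases to $\ln x$ as $\lambda\to0$. The operator $(A^\dagger A+\lambda)/(1+\lambda)$ always satisfies \eq{accr}, so Secs.~\ref{local} and \ref{efflagr} apply to it in place of $A$. They show that $\epsilon\,\tr\ell_\lambda(A^\dagger A)$ converges to $\int d\tau\,dE\,\tr\ell_\lambda(A_\infty^\dagger A_\infty)/2\pi$. Letting $\lambda\to0$ afterwards gives
\be\label{upper}
\limsup_{\epsilon\to0}u_\epsilon(z)\le u(z).
\ee
At any separation the decoherence is thus at least as strong as \eq{lagr} predicts.

Suppose now that $\det A_\infty(E,\tau)$ has no zero for $0\le z\le z_1$. Then $u$ is harmonic in a connected complex neighborhood of $[0,z_1]$. The functions $u_\epsilon$ are subharmonic there and uniformly bounded above, because the trace norm of $A-1$ is $O(1/\epsilon)$. Also $u_\epsilon(0)=u(0)=0$.

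Any sequence of such functions has a subsequence that converges locally in $L^1$ to a subharmonic function $\tilde u$. Along it $\limsup u_\epsilon\le\tilde u$, with equality almost everywhere (Theorem 4.1.9 of Ref.~\cite{hormander}). By \eq{upper} we have $\tilde u\le u$, while $\tilde u(0)\ge u(0)$. The maximum principle gives $\tilde u=u$. Hence $u_\epsilon-u$ is locally the sum of a harmonic function tending to zero and the logarithmic potential of a mass tending to zero. The logarithm is integrable along a segment, so
\be\label{mean}
\lim_{\epsilon\to0}\int_0^{z_1}dz\,|u_\epsilon(z)-u(z)|=0.
\ee
The decoherence is therefore given by \eq{lagr}, in the mean over the fugacity, up to the first zero of the determinant. For $\v{v}=0$ such a zero requires that $W_{\v{r}}$ have the eigenvalue $-1$ at the energy where $n=1/2$.

\subsection{Finite temperature}\label{finitet}
The Lagrangian contains the two customary approximations. To second order in $U$ it reads
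\be\label{born}
i\cL=\int\frac{d^3k\,d^3k'}{(2\pi)^6}\,2\pi\delta(E-E')|U_{\v{k}-\v{k}'}|^2\,n(\v{k}+\v{v})[1+\xi n(\v{k}'+\v{v})]\left(e^{i(\v{k}-\v{k}')\v{r}}-1\right).
\ee
To first order in $n$ the unitarity of $S$ turns it into the collisional rate \cite{sipe},
\be\label{dilute}
i\cL=\int\frac{d^3k}{(2\pi)^3}\,n(\v{k}+\v{v})\,k\int d^2a\,|f(k;\v{a},\v{k}/k)|^2\left(e^{i(\v{k}-k\v{a})\v{r}}-1\right).
\ee

The exact friction and decoherence coefficients follow from the expansion in $\v{r}$. With the momentum transfer operator $\v{q}=\v{k}-S^\dagger\v{k}S$ we have $W_{\v{r}}=1+i\v{q}\v{r}-(\v{q}\v{r})^2/2+O(r^3)$. This gives $\cL=\v{F}\v{r}+\frac i2r_iD_{ij}r_j+O(r^3)$, where
\be\label{fd}
\v{F}=\int\frac{dE}{2\pi}\tr n\v{q},\qquad D_{ij}=\int\frac{dE}{2\pi}\re\tr\,nq_i(1+\xi n)q_j.
\ee
For a central potential with phase shifts $\delta_l$ one has
\be
2\,\tr k_3q_3=\tr q_3^2=\frac83k^2\sum_l(l+1)\sin^2(\delta_l-\delta_{l+1}).
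\ee
At small velocity, therefore, $\v{F}=-\gamma\v{v}$ and $D_{ij}=2T\gamma\delta_{ij}$, with the known friction constant \cite{agliano}
\be
\gamma=\frac2{3\pi}\int_0^\infty dE\,(-\partial_En)\,k^2\sum_l(l+1)\sin^2(\delta_l-\delta_{l+1}).
\ee
Its Born limit at $T=0$ is $(24\pi^3)^{-1}\int_0^{2k_F}dq\,q^3U_q^2$, which agrees with Ref.~\cite{polonyi} for two spin states.

\subsection{Fermi gas at vanishing temperature}\label{zerot}
Let the potential be central and $T=0$. The energies for which the direction $\v{a}$ is occupied and $\v{b}$ is empty form an interval of length $k_F\max[0,\v{v}(\v{b}-\v{a})]+O(v^2)$. To leading order in the velocity, \eq{fd} becomes
\be
D_{ij}=\frac{k_F}{4\pi}\int d^2a\,d^2b\,|\v{v}(\v{a}-\v{b})|\,\re[q_i(\v{a},\v{b})q_j^*(\v{a},\v{b})],
\ee
with the kernel of $\v{q}$ taken at the Fermi energy. Covariance under rotations and reflections, together with Hermiticity, restricts this kernel to
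\be
\v{q}(\v{a},\v{b})=(\v{a}+\v{b})\,q_++i(\v{a}-\v{b})\,q_-,
\ee
where $q_\pm$ are real functions of $\v{a}\v{b}$. The two terms do not interfere in $D_{ij}$.

At fixed $\v{a}\v{b}$ the unit vector $\v{d}$ along $\v{a}-\v{b}$ is isotropic. The unit vector $\v{c}$ along $\v{a}+\v{b}$ is uniform on the circle orthogonal to $\v{d}$. Choosing the third axis along $\v{v}$, we have the averages
\be
\overline{|d_3|d_3^2}=\tfrac14,\qquad\overline{|d_3|d_1^2}=\tfrac18,\qquad\overline{|d_3|c_3^2}=\tfrac18,\qquad\overline{|d_3|c_1^2}=\tfrac3{16}.
\ee
The longitudinal and transverse decoherence strengths are therefore
\bea\label{aniso}
D_\ell&=&\frac{|\v{v}|}{16}(2J_++4J_-),\qquad D_t=\frac{|\v{v}|}{16}(3J_++2J_-),\nn
J_\pm&=&\frac{k_F}{4\pi}\int d^2a\,d^2b\,|\v{a}-\v{b}|\,|\v{a}\pm\v{b}|^2q_\pm^2\ge0.
\eea

\medskip\noindent
{\bf Result 2.} {\it At $T=0$ and to leading order in the velocity, every central potential obeys}
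\be
\tfrac23D_t\le D_\ell\le2D_t.
\ee
\medskip

Both bounds are optimal. In the Born approximation, the order at which momentum diffusion is treated in Ref.~\cite{trefzger}, we have $J_+=0$ and $J_-=(8\pi^3)^{-1}\int_0^{2k_F}dq\,q^4U_q^2$. For two spin states this reproduces the transverse coefficient of Ref.~\cite{polonyi}, but the anisotropy is $2$ rather than $6$.

For pure $s$-wave scattering $q_+=k_F(1-\cos2\delta_0)/4\pi$ and $q_-=-k_F\sin2\delta_0/4\pi$. The averages of $|\v{a}-\v{b}||\v{a}\pm\v{b}|^2$ are $32/15$ and $16/5$, so
\be
\frac{D_\ell}{D_t}=2-\frac43\sin^2\delta_0.
\ee
The lower bound is approached by a narrow attractive well just short of binding. The anisotropy changes direction at $\sin^2\delta_0=3/4$.

\section{Positivity of the density matrix}\label{posits}

\subsection{Master equation}\label{masters}
Consider first an infinitely heavy particle of velocity $\v{v}$, initially uncorrelated with the gas. In its rest frame the exact reduced dynamics is
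\be\label{exact}
(\Phi_t\rho)(\v{x},\v{x}')=I_t(\v{x}-\v{x}')\rho(\v{x},\v{x}'),
\ee
where $I_t(\v{r})=e^{i\cS}$ belongs to the trajectories $\v{v}t\pm\v{r}/2$. By Result 1 its generator converges at late times to that of the master equation
\be\label{master}
\partial_t\rho(\v{x},\v{x}')=i\cL(\v{x}-\v{x}',\v{v})\rho(\v{x},\v{x}').
\ee
Multiplication by a continuous function of $\v{x}-\v{x}'$ preserves the positivity of the states in a ball if and only if the function is positive definite on the corresponding separations. The approximations \eq{born} and \eq{dilute} are superpositions of $e^{i\v{q}\v{r}}-1$ with nonnegative weights. They have the Lindblad form and preserve positivity.

The role of the statistics can be seen in the $s$-wave model. There $W_{\v{r}}-1$ has rank two, and the $2\times2$ determinant gives
\bea\label{swave}
i\cL&=&-\xi\int\frac{dE}{2\pi}\ln[1-\xi p\,(\phi(\v{r})-1)],\nn
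p&=&4\sin^2\delta_0\,\overline n\;\overline{(1+\xi n)},\qquad
\phi(\v{r})=\frac{\overline{ne^{i\v{k}\v{r}}}\;\,\overline{(1+\xi n)e^{-i\v{k}\v{r}}}}{\overline n\;\overline{(1+\xi n)}},
\eea
with the bar denoting the angular average. The function $\phi$ is positive definite. For bosons the integrand is $\sum_{j\ge1}j^{-1}[p/(1+p)]^j(\phi^j-1)$, which is of the Lindblad form.

For fermions each energy contributes a single trial with success probability $p$, as in the binomial statistics of charge transfer \cite{levitov,abanov}. The consequence need not be small. Take $T=0$, a small velocity, $\delta_0=\pi/2$ and $\v{r}$ along $\v{v}$. The occupied directions are $a_3<x$, with $x$ uniform in $[-1,1]$, and $p=1-x^2$. The first four moments of the momentum lost in a trial, in units of $k_F$, are
\be
1,\qquad\frac{8-p}6,\qquad2-\frac p2,\qquad\frac{16}5-\frac{6p}5+\frac{p^2}{15}.
\ee
Multiplying them by $p$, forming the cumulants and integrating over $x$ gives $8/15$ for the second and $-64/945$ for the fourth cumulant. The Lindblad form would require the latter to be nonnegative.

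This example does not decide the general case, because the integration over energies and angles could restore positivity. We now show that it never does at $T>0$.

\subsection{Large momentum transfer}\label{growth}
Let the gas consist of fermions at $T>0$, with arbitrary $z$ and $\v{v}$. Fix a unit vector $\v{e}$, put $\kappa=\v{k}\v{e}$, and continue \eq{lagr} to $\v{r}=-i\sigma\v{e}$:
\be
K(\sigma)=\int_0^\infty\frac{dE}{2\pi}\tr\ln(1+X),\qquad X=\sqrt n\left(e^{\sigma\kappa/2}S^\dagger e^{-\sigma\kappa}Se^{\sigma\kappa/2}-1\right)\sqrt n.
\ee
Thus $K(ir)=i\cL(r\v{e},\v{v})$ for small real $r$. We show that $K$ is analytic near the whole real axis and that
\be\label{twosided}
K(\sigma)\le C(1+|\sigma|)^8\quad\mbox{for real }\sigma,\qquad K(\sigma)\ge c\,\sigma^4\quad\mbox{for }\sigma\to+\infty.
\ee
The growth is faster than for a Gaussian process, but slower than the exponential growth produced by independent kicks.

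According to \eq{smatrix}, $S-1=-2\pi iZ\cT Z^\dagger$. The operator $Z$ has the kernel $(2\pi)^{-3/2}k^{1/2}e^{-ik\v{a}\v{y}}$ for $|\v{y}|\le R$, and its Hilbert--Schmidt norm is $Ck^{1/2}$. Hence $\|S-1\|_1\le Ck$, where $\|\cdot\|_1$ is the trace norm.

Replace the exponential in the left factor $Z$ by its Taylor polynomial of degree $N-1$. Such polynomials span $N^2$ dimensions on the sphere. For $N\ge e^2kR$ the error is at most $(kR)^N/N!\le e^{-N}$. Thus $S-1$ is an operator of rank at most $N^2$ plus a remainder of trace norm at most $Cke^{-N}$.

Let $n_+$ and $n_-$ be the maximum and the minimum of $n$ on the energy shell. They obey $n_+\le Ce^{-\beta k^2/4}$ and $n_-\ge ce^{-\beta k^2}$. We write
\be
X=\sqrt n\,e^{\sigma\kappa/2}S^\dagger[e^{-\sigma\kappa},S-1]e^{\sigma\kappa/2}\sqrt n
\ee
and choose $N$ as the integer part of $C(1+k)(1+|\sigma|)$ with $C$ large. For real $\sigma$ the operator $X$ is Hermitian and has the following properties.
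\begin{itemize}
\item[(i)] $\|X\|_1\le Cn_+ke^{2k|\sigma|}$. This bound holds for complex $\sigma$, too.
\item[(ii)] $e^{-2k|\sigma|}\le1+X\le e^{2k|\sigma|}$ and $X\ge-n_+$, because $0\le n\le1$.
\item[(iii)] Apart from the $2N^2$ largest, the moduli of the eigenvalues of $X$ sum to at most $n_+/2$.
\end{itemize}
In a complex neighborhood of any bounded real interval, $\re(1+X)\ge c$ uniformly in $E$. This follows from (i) at large $k$, and from (ii) and continuity at bounded $k$. Together with (i) it proves the analyticity of $K$.

For the upper bound, (i) shows that the region $k\ge16|\sigma|/\beta$ contributes at most a constant. For smaller $k$, (ii) and (iii) give $\tr\ln(1+X)\le4N^2k|\sigma|+1$. Integration with $dE=k\,dk$ yields the first inequality in \eq{twosided}.

For the lower bound consider first the negative eigenvalues of $X$. Where $n_+\le1/2$, they contribute at least $-n_+(4N^2+1)$ to the trace. On the remaining bounded range of $k$ they contribute at least $-4N^2k|\sigma|-1$. Their total contribution to $K$ is thus at least $-C(1+|\sigma|)^3$.

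It remains to find one large positive eigenvalue. Let $\varphi$ and $\varphi'$ be normalized functions on the sphere, supported in the caps $\v{a}\v{e}>1/2$ and $\v{a}\v{e}<-1/2$ respectively. Put $\tilde f(k)=\la\varphi'|f(k)|\varphi\ra$. Since $1+X\ge G^\dagger G$ with $G=e^{-\sigma\kappa/2}Se^{\sigma\kappa/2}\sqrt n$, we have for $\sigma>0$
\be\label{lmax}
\|1+X\|\ge n_-e^{\sigma k}|\la\varphi'|S|\varphi\ra|^2=n_-e^{\sigma k}\frac{k^2}{4\pi^2}|\tilde f(k)|^2.
\ee

The functions $\varphi$ and $\varphi'$ can be chosen so that $\tilde f$ is not identically zero. Otherwise $f$, which is analytic in the angles, would vanish altogether, and its high energy limit would give $U=0$. By \eq{smatrix} the function $e^{2iRk}\tilde f(k)$ is bounded and analytic in the upper half plane. A nonzero function of this kind satisfies \cite{koosis}
\be
\int_{-\infty}^\infty dk\,\frac{\big|\ln|\tilde f(k)|\big|}{1+k^2}<\infty.
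\ee
Hence the subset of $[L,2L]$ on which $|\tilde f(k)|<e^{-k}$ has measure $o(L)$ as $L\to\infty$.

Take $L=\sigma/4\beta$ with $\sigma$ large. On at least half of $[L,2L]$, Eq.~\eq{lmax} gives
\be
\ln\|1+X\|\ge\sigma k-\beta k^2-2k-C\ge\sigma k/4.
\ee
The largest eigenvalue therefore contributes at least $c\sigma L^3$ to $K$. This dominates the negative part and completes the proof of \eq{twosided}.

\subsection{Positivity}\label{positivity}
Suppose that for some $s>0$ the function $e^{is\cL(r\v{e},\v{v})}=e^{sK(ir)}$ is positive definite on some interval around $r=0$. By Krein's extension theorem \cite{krein} it agrees there with the characteristic function of a probability measure $\nu_s$.

If a characteristic function is analytic at the origin, then it is represented by its Fourier integral in a strip, and the points where the boundary of this strip meets the imaginary axis are singular (Theorem 7.1.1 of Ref.~\cite{lukacs}). But $K$ has no singularity at real $\sigma$. Therefore
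\be
{\cal M}_s(\sigma)=\int e^{\sigma q}\,\nu_s(dq)
\ee
is entire and equals $e^{sK(\sigma)}$ near the real axis. It is of finite order, by \eq{twosided} and $|{\cal M}_s(\sigma)|\le{\cal M}_s(\re\sigma)$.

If ${\cal M}_s$ had no zero, $K$ would be a polynomial by Hadamard's factorization theorem. By the theorem of Marcinkiewicz \cite{marcinkiewicz}, the exponential of a polynomial can be a characteristic function only if the degree is at most two. This contradicts the lower bound in \eq{twosided}.

Hence ${\cal M}_s$ has a zero, and $K'={\cal M}_s'/s{\cal M}_s$ continues to a meromorphic function with a pole. This continuation depends neither on $s$ nor on the interval. Fix one of its poles and call the residue $1/s_0$. For every $s$ with the assumed property, $s/s_0$ is the multiplicity of a zero of ${\cal M}_s$, so it is a positive integer. If there is no such $s$ we put $s_0=\infty$.

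\medskip\noindent
{\bf Result 3.} {\it For a Fermi gas at any $T>0$, any density and any $\v{v}$ there is an $s_0\in(0,\infty]$ with the following property. If $s>0$ is not an integer multiple of $s_0$, then every ball, however small, supports a state that is carried to a nonpositive operator by \eq{master} in time $s$. In particular, \eq{master} is not of the Lindblad form.}
\medskip

This is compatible with the Lindblad form of the truncated equation in Ref.~\cite{polonyi}, but it shows that the property is lost when the series is summed. The mass renormalization and the velocity decoherence term of that work cannot restore it in the heavy particle limit, since they multiply $\dv{x}^d$, which vanishes in \eq{exact}.

\subsection{Exact evolution and finite mass}\label{backflow}
The exact map $\Phi_t$ is completely positive. Result 3 implies that it cannot be divided into positive steps. Fix $s$ as in Result 3 and a ball of diameter less than $r_0$. The ball contains finitely many points for which the Hermitian matrix $e^{is\cL(\v{x}_i-\v{x}_j,\v{v})}$ has a negative eigenvalue. By Result 1,
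\be
I_{t+s}(\v{r})/I_t(\v{r})\to e^{is\cL(\v{r},\v{v})}\qquad(t\to\infty).
\ee
For all sufficiently large $t$, multiplication by $I_{t+s}/I_t$ therefore carries some state $\rho$ in the ball to a nonpositive operator.

The function $I_t$ is positive definite, and by \eq{accr} it does not vanish for $|\v{r}|\le r_0$. By Wiener's lemma \cite{rudin}, $1/I_t$ agrees there with the Fourier transform of an integrable function. Consequently $\Delta(\v{x},\v{x}')=\rho(\v{x},\v{x}')/I_t(\v{x}-\v{x}')$ is an absolutely convergent superposition of boosts of $\rho$, and so a Hermitian operator of trace class. We have $\Phi_t\Delta=\rho$, while $\Phi_{t+s}\Delta$ has unit trace and a negative eigenvalue. Thus
\be\label{revival}
\|\Phi_{t+s}\Delta\|_1>\|\Phi_t\Delta\|_1.
\ee
A positive, trace preserving map cannot increase the trace norm of a Hermitian operator. Hence no such map, and in particular no time dependent Lindblad equation, leads from $\Phi_t$ to $\Phi_{t+s}$. Writing $\Delta$ as a weighted difference of two states, \eq{revival} says that these states become easier to distinguish, which is the criterion for a backflow of information \cite{chruscinski}.

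The inequality survives at finite mass. In the frame of velocity $\v{v}$ the Hamiltonian is $H_\infty+\v{P}^2/2M$, where $H_\infty$ generates \eq{exact}. Let $\Psi$ be the product of a smooth, compactly supported wave function and a purification of the gas state with cutoff $\Lambda$. Duhamel's formula bounds the difference of the two evolved vectors by
\be
\frac1{2M}\int_0^tdt'\,\|\v{P}^2e^{-it'H_\infty}\Psi\|.
\ee
The square of the integrand is the fourth moment of the momentum at infinite mass. It is controlled by the derivatives of the determinant \eq{det} with respect to $\v{x}^\pm$ up to order four.

These derivatives are bounded for bounded $t'$, uniformly in $\Lambda$. Indeed, each term of the Dyson series of $A-1$ begins and ends with a Hilbert--Schmidt factor of norm $\|\chi\sqrt n\|_{HS}$, and the derivatives act only on $U$. The difference is therefore $O(1/M)$. Such initial states span a dense set and the dynamical maps are uniformly bounded. Hence the reduced dynamics converges to $\Phi_t$ on every trace class operator as $M$ and $\Lambda$ tend to infinity.

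For each $s$ of Result 3 and each sufficiently late $t$, the strict inequality \eq{revival} thus holds for all sufficiently large finite masses.

\section{Conclusions}\label{concls}
The influence action of an ideal gas becomes local on slowly accelerating trajectories, and its Lagrangian is given by \eq{lagr}. This sums the friction and decoherence terms of the one-loop theory to all orders in the potential, the velocity and the separation. In the range of Result 1 it also establishes and evaluates, for ideal gases, the kernel whose existence is argued in Ref.~\cite{scheihing}. At zero temperature the anisotropy of the decoherence is confined to a universal interval and is reversed by resonant scattering.

Locality in time does not imply a Markov process. A Fermi gas offers a limited number of scattering channels and at most one particle to each incoming state. Large momentum transfers are then rarer than in any process of independent kicks, yet more frequent than in a Gaussian one. The Lagrangian gives the decay rates and the cumulant rates of the momentum transfer correctly, but it does not generate a positive evolution.

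Some questions remain open. We have not estimated the rate of convergence in Result 1, nor calculated the next terms in $\ddv{x}$ and $\dv{x}^d$, which contain the mass renormalization and the velocity decoherence. Bound states and Bose condensates were excluded. For degenerate fermions beyond the separation $r_0$ we have only \eq{upper} and \eq{mean}. Result 3 gives no lower bound on the size of the violation, which vanishes at leading order in the coupling and in the density, and we have not excluded the exceptional times. Whether the Bose gas retains the Lindblad form beyond $s$-wave scattering is also unresolved.

\begin{thebibliography}{99}
\bibitem{feynman} R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) {\bf 24}, 118 (1963).
\bibitem{joos} E. Joos and H. D. Zeh, Z. Phys. B {\bf 59}, 223 (1985).
\bibitem{gallis} M. R. Gallis and G. N. Fleming, Phys. Rev. A {\bf 42}, 38 (1990).
\bibitem{sipe} K. Hornberger and J. E. Sipe, Phys. Rev. A {\bf 68}, 012105 (2003).
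\bibitem{qlbe} B. Vacchini and K. Hornberger, Phys. Rep. {\bf 478}, 71 (2009).
\bibitem{vacchini} B. Vacchini, {\it Test particle in a quantum gas}, arXiv:quant-ph/0012129.
\bibitem{lindblad} G. Lindblad, Commun. Math. Phys. {\bf 48}, 119 (1976).
\bibitem{levy} B. Vacchini, Phys. Rev. Lett. {\bf 95}, 230402 (2005).
\bibitem{guinea} F. Guinea, Phys. Rev. Lett. {\bf 53}, 1268 (1984).
\bibitem{hedegard} P. Hedeg{\aa}rd and A. O. Caldeira, Phys. Scr. {\bf 35}, 609 (1987).
\bibitem{polonyi} J. Polonyi, {\it Dissipation and decoherence by a homogeneous ideal gas}, arXiv:1502.02540.
\bibitem{agliano} E. G. d'Agliano, P. Kumar, W. Schaich and H. Suhl, Phys. Rev. B {\bf 11}, 2122 (1975).
\bibitem{bonig} L. B\"onig and K. Sch\"onhammer, Phys. Rev. B {\bf 39}, 7413 (1989).
\bibitem{yamada} K. Yamada, A. Sakurai and M. Takeshige, Prog. Theor. Phys. {\bf 70}, 73 (1983).
\bibitem{prokofev} N. V. Prokof'ev, Phys. Rev. Lett. {\bf 74}, 2748 (1995).
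\bibitem{rosch} A. Rosch and T. Kopp, Phys. Rev. Lett. {\bf 80}, 4705 (1998); A. Rosch, Adv. Phys. {\bf 48}, 295 (1999).
\bibitem{schmidt} R. Schmidt, M. Knap, D. A. Ivanov, J.-S. You, M. Cetina and E. Demler, arXiv:1702.08587.
\bibitem{wang} J. Wang, X.-J. Liu and H. Hu, {\it Motion-induced polaron resonance beyond the orthogonality catastrophe}, arXiv:2611.09390.
\bibitem{levitov} L. S. Levitov and G. B. Lesovik, JETP Lett. {\bf 58}, 230 (1993).
\bibitem{klich} I. Klich, {\it Full counting statistics: an elementary derivation of Levitov's formula}, arXiv:cond-mat/0209642.
\bibitem{avron} J. E. Avron, S. Bachmann, G. M. Graf and I. Klich, {\it Fredholm determinants and the statistics of charge transport}, arXiv:0705.0099.
\bibitem{jopp} V. Jak\v{s}i\'c, Y. Ogata, Y. Pautrat and C.-A. Pillet, {\it Entropic fluctuations in quantum statistical mechanics. An introduction}, arXiv:1106.3786.
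\bibitem{kindermann} M. Kindermann and C. W. J. Beenakker, Phys. Rev. B {\bf 66}, 224106 (2002).
\bibitem{snyman} I. Snyman and Yu. V. Nazarov, {\it The Keldysh action of a multi-terminal time-dependent scatterer}, arXiv:0801.2293.
\bibitem{rajagopal} K. Rajagopal, B. Scheihing-Hitschfeld and U. A. Wiedemann, {\it Stochastic dynamics of heavy quarks in strongly coupled plasma}, arXiv:2606.02693.
\bibitem{scheihing} B. Scheihing-Hitschfeld, {\it Quantum dynamics of probe particles in thermal fields and the emergence of stochastic dynamics}, arXiv:2609.17657.
\bibitem{sindona} A. Sindona, J. Goold, N. Lo Gullo, S. Lorenzo and F. Plastina, arXiv:1211.1398.
\bibitem{jensen} A. Jensen and T. Kato, Duke Math. J. {\bf 46}, 583 (1979).
\bibitem{reed} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics}, Vols. III and IV (Academic Press, 1979 and 1978).
\bibitem{beceanu} M. Beceanu and A. Soffer, Commun. Partial Differ. Equ. {\bf 37}, 969 (2012).
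\bibitem{hormander} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I} (Springer, 1983).
\bibitem{trefzger} C. Trefzger and Y. Castin, arXiv:1405.6155.
\bibitem{abanov} A. G. Abanov and D. A. Ivanov, {\it Factorization of quantum charge transport for non-interacting fermions}, arXiv:0902.4151.
\bibitem{koosis} P. Koosis, {\it The Logarithmic Integral I} (Cambridge University Press, 1988), Chap. III.
\bibitem{krein} M. G. Krein, Dokl. Akad. Nauk SSSR {\bf 26}, 17 (1940).
\bibitem{lukacs} E. Lukacs, {\it Characteristic Functions}, 2nd ed. (Griffin, 1970).
\bibitem{marcinkiewicz} J. Marcinkiewicz, Math. Z. {\bf 44}, 612 (1939).
\bibitem{rudin} W. Rudin, {\it Fourier Analysis on Groups} (Interscience, 1962).
\bibitem{chruscinski} D. Chru\'sci\'nski, A. Kossakowski and \'A. Rivas, Phys. Rev. A {\bf 83}, 052128 (2011).
\end{thebibliography}
\end{document}
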